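# The Two-Well Problem with Unequal Moduli: Laminates, Null Lagrangians and Separately Convex Functions

Claude

*Autonomous unpublished manuscript*

**Contents**

1. The main Results
2. The Proof of Theorem 1.1
3. Tools: Haar Projections and Jensen's Inequality
4. Sharpness of the dimensions in Theorem 1.1

## 1 The main Results

This paper computes the relaxation of the minimum of two arbitrary quadratic wells on $2\times2$ matrices. The polyconvex, quasiconvex and rank-one convex envelopes coincide, and laminates of second order attain them; see Theorem 1.1. This answers G. W. Milton's two-well problem affirmatively for maps from the plane to the plane. We also determine all dimensions in which the lower bound given by null Lagrangians is exact for every pair of quadratic wells. Apart from the scalar cases, $2\times2$ is the only one; see Theorem 1.2.

### 1.1 The relaxation formula

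We begin with the three envelopes and then state the theorems.

The gradient of a map $u:\mathbb R^n\to\mathbb R^m$ takes values in $\mathbb R^{m\times n}$. Throughout, $\Omega=(0,1)^n$. Let $W:\mathbb R^{m\times n}\to\mathbb R$ be continuous and bounded below. Its largest polyconvex, quasiconvex and rank-one convex minorants satisfy

$$W^{pc}\le W^{qc}\le W^{rc}\le W. \tag{1.1}$$

We use two standard formulas [5, Chapter 6]. The first is

$$W^{pc}(A)=\inf\int W\,d\mu, \tag{1.2}$$

where $\mu$ runs over the finitely supported probability measures with $\int M\,d\mu=M(A)$ for every minor $M$, the entries included. The second is

$$W^{qc}(A)=\inf\Big\{\int_\Omega W(A+Du)\,dx:\ u\in W_0^{1,\infty}(\Omega,\mathbb R^m)\Big\}. \tag{1.3}$$

A *quadratic well* is a polynomial of degree two whose quadratic part is positive definite. A *two-well energy* is the minimum of two quadratic wells,

$$W=\min\{W_0,W_1\},\qquad W_i(A)=L_i(A-F_i)+c_i .$$

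No relation is assumed between the positive definite forms $L_0,L_1$, the matrices $F_0,F_1$, or the constants $c_0,c_1$.

Let $m=n=2$. The determinant is then an indefinite quadratic form. Hence the set

$$[\beta_-,\beta_+]=\{\beta\in\mathbb R:\ L_0-\beta\det\ge0\ \text{ and }\ L_1-\beta\det\ge0\} \tag{1.4}$$

is a compact interval, and $\beta_-<0<\beta_+$. For $0\le\theta\le1$ and $A,D\in\mathbb R^{2\times2}$ put

$$\begin{aligned}\Phi_\theta(A,D)={}&(1-\theta)\,W_0(A-\theta D)+\theta\, W_1(A+(1-\theta)D)\\&+\theta(1-\theta)\max\{-\beta_-\det D,\ -\beta_+\det D\}.\end{aligned} \tag{1.5}$$

Here $\theta$ stands for the volume fraction of phase 1, and $D$ for the difference between the mean gradients in the two phases.

A *laminate of order at most two* is a probability measure obtained from a Dirac mass by at most two splittings. Each splitting replaces an atom by two atoms that have the same total mass and barycenter, and whose difference has rank at most one.

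**Theorem 1.1.** *Let $W$ be a two-well energy on $\mathbb R^{2\times2}$. Then for every $A$,*

$$W^{pc}(A)=W^{qc}(A)=W^{rc}(A)=\min_{0\le\theta\le1}\ \min_{D\in\mathbb R^{2\times2}}\Phi_\theta(A,D).$$

*This value equals $\int W\,d\nu$ for a laminate $\nu$ of order at most two with barycenter $A$.*

If $m=1$ or $n=1$, all three envelopes equal the convex envelope. The next theorem covers all remaining dimensions.

**Theorem 1.2.** *Let $m,n\ge2$ and $(m,n)\ne(2,2)$. There are a two-well energy $W$ on $\mathbb R^{m\times n}$ and a matrix $A$ with*

$$W^{pc}(A)<W^{qc}(A).$$

Thus $W^{pc}=W^{qc}$ holds for all two-well energies exactly when $\min\{m,n\}=1$ or $m=n=2$.

### 1.2 Two wells and the translation method

**Classical results.** For equal moduli, $L_0=L_1$, the relaxation was found by R. V. Kohn [8] and A. C. Pipkin [13]. In that case simple laminates are optimal.

For unequal moduli the principal source of lower bounds is the translation method of Lurie–Cherkaev and Murat–Tartar; see [10]. One subtracts a quadratic null Lagrangian and applies Jensen's inequality in each phase. Y. Grabovsky [6] studied the attainment of such bounds for two-phase composites. I. V. Chenchiah and K. Bhattacharya [4] computed the relaxation for two wells with unequal moduli in planar linear elasticity, where the energy depends only on the symmetric part of the gradient.

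The result of [4] is the closest predecessor of Theorem 1.1. We take from it the mechanism of a second order laminate in which one phase oscillates along a degenerate direction of its translated energy. We carry this out for full gradients and for arbitrary prescribed phase averages.

**Milton's problem.** Problem 1 of [11] asks whether $W^{qc}=W^{rc}$ for two-well energies when $n=2$. P. Bogdan [1, 2] showed that the answer is negative for $m=4$. He reports in [2] an earlier counterexample of Cao with $m=32$. Both [1] and [2] list $m=2$ and $m=3$ as undecided.

Theorem 1.1 decides $m=2$. We do not decide whether $W^{qc}=W^{rc}$ for $m=3$. Theorem 1.2 shows that in this case the translation bound can be strictly below the energy of every microstructure, laminated or not.

**A consequence for composites.** Take $W_i=L_i$. This describes a planar two-phase composite with two coupled potentials. Fix a volume fraction $0<\theta<1$ and a mean field $A$. Proposition 2.1 below shows that the effective energy of every periodic geometry, and of every laminate, is at least $\min_D\Phi_\theta(A,D)$. By Proposition 2.2 a laminate of order at most two with the same volume fraction attains this value.

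Laminates therefore give the least effective energy for every single loading. By contrast, they do not in general give all effective tensors in this setting [2, Theorem 5].

## 2 The Proof of Theorem 1.1

In this section $m=n=2$. We solve the problem at fixed volume fraction and fixed phase averages, and then minimize over these data.

Fix $0<\theta<1$ and $A,D\in\mathbb R^{2\times2}$, and write

$$A_0=A-\theta D,\qquad A_1=A+(1-\theta)D .$$

Let $G$ be a square integrable random matrix and $\chi$ a random variable with values in $\{0,1\}$. We call $(G,\chi)$ *admissible* for $(\theta,A,D)$ if

$$\mathbb P(\chi=1)=\theta,\qquad \mathbb E(G\mid\chi=i)=A_i\quad(i=0,1),\qquad \mathbb E\det G=\det A. \tag{2.1}$$

The first two conditions give $\mathbb EG=A$. The last one then holds automatically for periodic gradient fields and for laminates.

**Proposition 2.1.** *Every admissible pair satisfies $\mathbb E\,W_\chi(G)\ge\Phi_\theta(A,D)$.*

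**Proposition 2.2.** *For all $(\theta,A,D)$ there is an admissible pair with $\mathbb E\,W_\chi(G)=\Phi_\theta(A,D)$ for which the law of $G$ is a laminate of order at most two.*

We first deduce the theorem from these two statements.

**Proof of Theorem 1.1.** Let $\Phi(A)$ be the infimum of $\Phi_\theta(A,D)$ over $\theta$ and $D$. The last term in (1.5) is nonnegative, and $W_i\ge c|\cdot|^2-C$ for some $c>0$. Therefore

$$\Phi_\theta(A,D)\ge c\,\theta(1-\theta)|D|^2-C .$$

Take a minimizing sequence $(\theta_j,D_j)$ with $\theta_j\to\theta$. If $0<\theta<1$, then $D_j$ is bounded and a subsequence converges to a minimizer. If $\theta=0$, then $\theta_jD_j\to0$, so that $\Phi(A)\ge W_0(A)=\Phi_0(A,0)$. The case $\theta=1$ is symmetric. Hence the infimum is attained.

Let $\mu$ be a measure as in (1.2) and let $G$ have law $\mu$. Choose $\chi$ so that $W(G)=W_\chi(G)$. If $\chi$ is constant, Jensen's inequality gives $\int W\,d\mu\ge W(A)\ge\Phi(A)$. Otherwise $(G,\chi)$ is admissible for some $(\theta,A,D)$, and Proposition 2.1 applies. Thus

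$$W^{pc}(A)\ge\Phi(A).$$

Now let $(\theta,D)$ be a minimizer. If $0<\theta<1$, let $\nu$ be the laminate of Proposition 2.2. Otherwise let $\nu$ be the Dirac mass at $A$. Applying rank-one convexity to each splitting gives

$$W^{rc}(A)\le\int W\,d\nu\le\Phi(A).$$

Together with (1.1) this proves the theorem. ∎

**Proof of Proposition 2.1.** Let $\beta\in[\beta_-,\beta_+]$. By (1.4) the functions $V_i=W_i-\beta\det$ are convex. Condition (2.1) and Jensen's inequality in each phase yield

$$\mathbb E\,W_\chi(G)=\mathbb E\,V_\chi(G)+\beta\det A\ \ge\ (1-\theta)V_0(A_0)+\theta V_1(A_1)+\beta\det A. \tag{2.2}$$

Since the determinant is a quadratic form,

$$(1-\theta)\det A_0+\theta\det A_1-\det A=\theta(1-\theta)\det D .$$

So the right hand side of (2.2) equals

$$(1-\theta)W_0(A_0)+\theta W_1(A_1)-\beta\,\theta(1-\theta)\det D. \tag{2.3}$$

The maximum of (2.3) over $\beta\in\{\beta_-,\beta_+\}$ is $\Phi_\theta(A,D)$. ∎

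**Proof of Proposition 2.2.** If $\det D=0$, take $G=A_\chi$. Assume from now on that $\det D\ne0$. We select a direction, build the laminate, and compute its energy.

**Part 1.** Put $\beta=\beta_+$ if $\det D<0$, and $\beta=\beta_-$ if $\det D>0$. For this $\beta$ the expression (2.3) equals $\Phi_\theta(A,D)$.

As $\beta$ is an endpoint of (1.4), one of the semidefinite forms $L_i-\beta\det$ has a nonzero matrix $N$ in its kernel. Exchanging the phases replaces $(\theta,D)$ by $(1-\theta,-D)$ and leaves (1.5) unchanged. We may therefore assume that $i=1$. Then

$$V_1=W_1-\beta\det\quad\text{is affine on every line parallel to }N. \tag{2.4}$$

Moreover $\beta\det N=L_1(N)>0$, while $\beta\det D<0$. The leading and the constant coefficient of the quadratic polynomial $\tau\mapsto\det(D+\tau N)$ thus have opposite signs. Hence there are $a,b>0$ with

$$\det(D-aN)=\det(D+bN)=0. \tag{2.5}$$

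**Part 2.** Define

$$B=A_1+(1-\theta)bN,\qquad B'=A_1-aN,$$

$$\lambda=\frac{\theta a}{a+(1-\theta)b},\qquad \lambda'=\frac{\theta(1-\theta)b}{a+(1-\theta)b}.$$

Then $\lambda+\lambda'=\theta$ and $\lambda B+\lambda'B'=\theta A_1$. Let $(G,\chi)$ take the values

$$(A_0,0),\quad(B,1),\quad(B',1)\qquad\text{with probabilities}\qquad 1-\theta,\quad\lambda,\quad\lambda'.$$

The first two conditions in (2.1) hold by construction. Put

$$C=\frac{(1-\theta)A_0+\lambda'B'}{1-\lambda}.$$

Then $C$ lies between $A_0$ and $B'$, and $A=\lambda B+(1-\lambda)C$. Furthermore,

$$B-C=\frac{B-A}{1-\lambda}=\frac{1-\theta}{1-\lambda}\,(D+bN),\qquad B'-A_0=D-aN .$$

By (2.5) both differences have rank at most one. The law of $G$ is therefore the laminate obtained by splitting $A$ into $B$ and $C$, and then $C$ into $A_0$ and $B'$. The determinant is affine along both segments, so $\mathbb E\det G=\det A$. The pair is admissible.

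**Part 3.** In phase 0 the matrix $G$ is constant. In phase 1 it stays on the line $A_1+\mathbb RN$. By (2.4) there is equality in (2.2), and hence $\mathbb E\,W_\chi(G)=\Phi_\theta(A,D)$. ∎

**Remark.** Only the phase that supplies $N$ has to be quadratic. Suppose that $W_0$ is a quadratic well and that $W_1-W_0$ is any real valued convex function. Define $\beta_\pm$ by $L_0$ alone. Then $V_0$ and $V_1$ are convex, $N$ comes from phase 0, and the same proof gives the conclusion of Theorem 1.1.

## 3 Tools: Haar Projections and Jensen's Inequality

Theorem 1.2 requires restrictions on gradients that do not follow from the minors. We obtain them by the Haar projection method of S. Müller [12] and of J. Lee, P. F. X. Müller and S. Müller [9].

**Haar projections and Riesz transforms.** For a dyadic interval $I$ let $h_I^0=1_I$. Let $h_I^1$ equal $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. For a dyadic cube $Q=I_1\times\dots\times I_n$ and $\varepsilon\in\{0,1\}^n\setminus\{0\}$ put $h_Q^{(\varepsilon)}(x)=\prod_i h_{I_i}^{\varepsilon_i}(x_i)$. These functions form an orthogonal basis of $L^2(\mathbb R^n)$. Let $P^{(\varepsilon)}$ be the orthogonal projection onto the closed span of those with a given $\varepsilon$.

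The Riesz transform $R_i$ is the Fourier multiplier with symbol $-\sqrt{-1}\,\xi_i/|\xi|$. It is a contraction on $L^2$, and

$$R_i\partial_l u=R_l\partial_i u,\qquad u\in W^{1,2}(\mathbb R^n). \tag{3.1}$$

We quote the case $p=2$ of [9, Theorem 1.1]: if $\varepsilon_i=1$, then

$$\|P^{(\varepsilon)}v\|_2\le C\,\|v\|_2^{1/2}\,\|R_iv\|_2^{1/2},\qquad v\in L^2(\mathbb R^n).$$

Let $e_l$ be the $l$-th unit vector. Summing over all $\varepsilon\ne e_l$ gives

$$\|v-P^{(e_l)}v\|_2\le C\,\|v\|_2^{1/2}\Big(\sum_{i\ne l}\|R_iv\|_2\Big)^{1/2}. \tag{3.2}$$

On vector valued functions all these operators act componentwise. Functions on $\Omega$ are extended by zero.

**Convexity in blocks of variables.** We say that $f$ has *quadratic growth* if $|f(a)|\le C(1+|a|^2)$. A separately convex function of quadratic growth satisfies [5, Chapter 2]

$$|f(a)-f(b)|\le C(1+|a|+|b|)\,|a-b|. \tag{3.3}$$

Consequently, changing an $L^2$ bounded sequence $v^j$ by a null sequence in $L^2$ changes $\int_\Omega f(v^j)$ by $o(1)$.

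The next lemma is the argument of [9, Section 1.2], written for vector valued components.

**Lemma 3.1.** *Let $f:\mathbb R^{k_1}\times\dots\times\mathbb R^{k_n}\to\mathbb R$ have quadratic growth and be convex in each of its $n$ blocks of variables. Let $v^j=(v_1^j,\dots,v_n^j)$ be bounded in $L^2(\Omega)$ and have mean zero. If $\|R_iv_l^j\|_2\to0$ whenever $i\ne l$, then for every $a$,*

$$\liminf_{j\to\infty}\int_\Omega f(a+v^j)\,dx\ge f(a).$$

**Proof.** Put $w^j=(P^{(e_1)}v_1^j,\dots,P^{(e_n)}v_n^j)$. By (3.2), $\|v^j-w^j\|_2\to0$. It suffices to show that $\int_\Omega f(a+w^j)\ge f(a)$ for each $j$.

Since $v^j$ has mean zero and vanishes outside $\Omega$, only dyadic subcubes of the unit cube occur in the Haar series of $w^j$. Let $S_k$ be $a$ plus the part of this series that comes from cubes of side length greater than $2^{-k}$. Then $S_0=a$, and $S_k\to a+w^j$ in $L^2(\Omega)$.

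On a dyadic cube $Q=I_1\times\dots\times I_n$ of side length $2^{-k}$, the function $S_k$ equals a constant $(b_1,\dots,b_n)$, and

$$S_{k+1}(x)=\big(b_1+c_1h^1_{I_1}(x_1),\ \dots,\ b_n+c_nh^1_{I_n}(x_n)\big),\qquad c_l\in\mathbb R^{k_l}.$$

Integrate in one variable at a time and use convexity in the corresponding block. This gives $\int_Qf(S_{k+1})\ge\int_Qf(S_k)$. Hence $\int_\Omega f(S_k)\ge f(a)$ for all $k$. By (3.3) we may pass to the limit. ∎

**Gradients close to Šverák's subspace.** Let $(m,n)$ be $(3,2)$ or $(2,3)$. Let $V$ be the subspace introduced by V. Šverák [14], or its transpose. It consists of the matrices

$$\begin{pmatrix}r&0\\0&s\\t&t\end{pmatrix},\qquad\text{respectively}\qquad\begin{pmatrix}r&0&t\\0&s&t\end{pmatrix}.$$

We regard $f(r,s,t)$ as a function on all of $\mathbb R^{m\times n}$ by setting $r=A_{11}$, $s=A_{22}$ and $t=A_{mn}$.

Šverák's example shows that in the $3\times2$ case separate convexity does not imply Jensen's inequality on $V$. The following two smaller classes do satisfy it. The $3\times2$ case is related to the theorem of T. L. J. Harris, B. Kirchheim and C.-C. Lin [7] on triangular matrices.

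**Proposition 3.2.** *Let $u_j\in W_0^{1,\infty}(\Omega,\mathbb R^m)$. Assume that $Du_j$ is bounded in $L^2$ and that $\operatorname{dist}(Du_j,V)\to0$ in $L^2$. Let $f(r,s,t)$ have quadratic growth and satisfy one of these conditions:*

1. *$f$ is convex in $r$ for fixed $(s,t)$, and convex in $(s,t)$ for fixed $r$.*
2. *$f$ does not depend on $r$ and is separately convex in $s$ and $t$.*

*Then for every $A\in V$,*

$$\liminf_{j\to\infty}\int_\Omega f(A+Du_j)\,dx\ge f(A).$$

**Proof.** We omit the index $j$ and write $u^k$ for the components of $u$. The symbol $o(1)$ denotes a null sequence in $L^2$.

**Part 1.** Let $(m,n)=(2,3)$. By hypothesis, $\partial_2u^1$, $\partial_1u^2$ and $\partial_3u^1-\partial_3u^2$ are $o(1)$. Put $v=(\partial_1u^1,\partial_2u^2,\partial_3u^2)$. By (3.1),

$$R_2v_1=R_1\partial_2u^1,\qquad R_1v_2=R_2\partial_1u^2,\qquad R_1v_3=R_3\partial_1u^2,$$

$$R_2v_3=R_3\partial_2u^1+o(1),\qquad R_3v_1=R_1v_3+o(1),\qquad R_3v_2=R_2v_3 .$$

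All six sequences are therefore $o(1)$. Under either condition $f$ is separately convex, so Lemma 3.1 applies.

**Part 2.** Let $(m,n)=(3,2)$. Now $\partial_2u^1$, $\partial_1u^2$ and $\partial_1u^3-\partial_2u^3$ are $o(1)$.

Assume condition 1, and put $g=u^1$ and $h=(u^2,u^3)$. Choose integers $N=N_j\to\infty$ so slowly that $N\|\partial_2g\|_2\to0$. With $\{\cdot\}$ denoting the fractional part, define on $\Omega$

$$\tilde g(x)=g(x_1,\{Nx_2\}),\qquad \tilde h(x)=N^{-1}h(x_1,\{Nx_2\}).$$

These functions belong to $W_0^{1,\infty}(\Omega)$. The pair $(\partial_1\tilde g,\partial_2\tilde h)$ has the same distribution as $(\partial_1g,\partial_2h)$. By (3.1),

$$\|R_2\partial_1\tilde g\|_2\le\|\partial_2\tilde g\|_2=N\|\partial_2g\|_2\to0,$$

$$\|R_1\partial_2\tilde h\|_2\le\|\partial_1\tilde h\|_2=N^{-1}\|\partial_1h\|_2\to0 .$$

Lemma 3.1, with blocks of sizes $1$ and $2$, gives the assertion.

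Under condition 2, repeat this argument with $x_1$ and $x_2$ interchanged, and with $g=u^2$, $h=u^3$. This gives the inequality for the pair $(\partial_2u^2,\partial_1u^3)$. By (3.3) we may replace $\partial_1u^3$ by $\partial_2u^3$. ∎

## 4 Sharpness of the dimensions in Theorem 1.1

In this section we prove Theorem 1.2. Until the last paragraph, $(m,n)$ is $(3,2)$ or $(2,3)$.

The wells are built on two skew lines in $V$. We exhibit a matrix at which the minors permit a microstructure on these lines. We then show that the gradients of such a microstructure would obey incompatible upper and lower $L^1$ estimates.

Two skew lines on a quadric also underlie Bogdan's obstruction to laminates in [2, Lemma 3]. So does the device, used in Lemma 4.2, of gluing a locally defined function to the modulus of the polynomial that defines the quadric.

### 4.1 The two lines

On $V$ we use the coordinates

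$$r,\qquad y=s+t,\qquad z=s-t .$$

Up to sign, the $2\times2$ minors restrict on $V$ to $rs$, $rt$ and $st$. These span the same space as

$$ry,\qquad rz,\qquad y^2-z^2 . \tag{4.1}$$

Fix $\delta=1/100$. Define two lines in $V$ by

$$K_0=\{y=1,\ z=r\},\qquad K_1=\{y=-\delta,\ z=-\delta r\},$$

and put $K=K_0\cup K_1$. Let $A_*\in V$ be given by $(r,y,z)=(0,\tfrac12,0)$. The polynomial

$$q=z-ry$$

vanishes on $K$ and at $A_*$.

By (4.1) there is a linear combination $M$ of $2\times2$ minors such that

$$M=2z^2-2y^2-rz\qquad\text{on }V .$$

It equals $r^2-2$ on $K_0$ and $(\delta+2\delta^2)r^2-2\delta^2$ on $K_1$. Hence

$$M\ge\delta r^2-2\quad\text{on }K,\qquad M(A_*)=-\tfrac12 . \tag{4.2}$$

The quadratic part of $\operatorname{dist}^2(\cdot,K_i)$ is semidefinite, and its kernel is the direction of $K_i$. The form $M$ is positive in that direction. So for a sufficiently small $\kappa>0$ the polynomials

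$$W_i=\operatorname{dist}^2(\cdot,K_i)+\kappa M,\qquad i=0,1,$$

are quadratic wells. Our two-well energy is their minimum,

$$W=\operatorname{dist}^2(\cdot,K)+\kappa M. \tag{4.3}$$

**Proposition 4.1.** $W^{pc}(A_*)\le\kappa M(A_*)$.

**Proof.** Let $p=(1+2\delta)/(2+2\delta)$, so that $p/(1-p)=1+2\delta$. Let $\mu$ give mass $p/2$ to each of the two points of $K_0$ with $r^2=1/2$. Let it give mass $(1-p)/2$ to each of the two points of $K_1$ with $r^2=(1+2\delta)/(2\delta)$.

By symmetry, $r$, $z$ and $ry$ have mean zero. Further,

$$\int y\,d\mu=p-\delta(1-p)=\frac12,\qquad \int rz\,d\mu=\frac p2-\frac{(1-p)(1+2\delta)}2=0,$$

$$\int y^2\,d\mu=\frac{1+\delta}2,\qquad \int z^2\,d\mu=\frac{(1+\delta)p}2=\frac14+\frac\delta2 .$$

So $y^2-z^2$ has mean $1/4$, which is its value at $A_*$. By (4.1) the measure $\mu$ is a competitor in (1.2) at $A_*$. It is supported in $K$, and hence $\int W\,d\mu=\kappa M(A_*)$. ∎

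### 4.2 Two comparison functions

The first function yields the upper estimate.

**Lemma 4.2.** *Let $\varphi\in C_c^\infty(\mathbb R)$ and $0<\epsilon\le1$. There is a function $F$ on $V$ that has quadratic growth, satisfies condition 1 of Proposition 3.2, and obeys*

$$F=\epsilon r^2+y\,\varphi(r)\qquad\text{on }K\cup\{A_*\}.$$

**Proof.** Convexity in $(s,t)$ is the same as convexity in $(y,z)$. Note that $q$ is affine in $r$ for fixed $(y,z)$, and affine in $(y,z)$ for fixed $r$.

Choose $C\ge1$ that bounds $|\varphi|$, $|\varphi'|$, $|\varphi''|$ and $|\varphi'''|$. Put

$$\eta=\epsilon/C,\qquad k=C^2/\epsilon,\qquad k'=2(3C+k)/\eta,$$

and define

$$F_1=\epsilon r^2+y\varphi(r)+\varphi'(r)\,q+kq^2,\qquad F_2=\epsilon r^2+k'|q|+C|y|-2C .$$

The function $F_2$ satisfies condition 1 on all of $V$, and $F_1$ is convex in $(y,z)$. Since $\partial_rq=-y$,

$$\partial_r^2F_1=2\epsilon+\varphi'''(r)\,q-\varphi''(r)\,y+2ky^2 .$$

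We have $C|y|\le\epsilon+ky^2$. Therefore $\partial_r^2F_1\ge0$ wherever $|q|\le\eta$.

If $\eta/2\le|q|\le\eta$, then $\eta\le1$ and the choice of $k'$ give

$$F_1\le\epsilon r^2+C|y|+C+k\le F_2 .$$

The prescriptions

$$F=\max\{F_1,F_2\}\ \text{ on }\{|q|<\eta\},\qquad F=F_2\ \text{ on }\{|q|>\eta/2\}$$

thus agree where both apply, and the two open sets cover $V$. Consider a line on which only $r$ varies, or on which $r$ is constant. On such a line $F$ is convex near each point, and hence convex. This is condition 1.

The growth of $F$ is quadratic because $F_1$ is used only where $|q|\le1$. Finally, on $K\cup\{A_*\}$ we have $q=0$ and $|y|\le1$. There $F_2\le\epsilon r^2-C\le F_1$, so $F=F_1$. ∎

The second function yields the lower estimate. It is a rescaled form of D. L. Burkholder's weak type function [3]:

$$U=\begin{cases}z^2-(y-\tfrac12)^2+\tfrac14&\text{if }|y-\tfrac12|+|z|\le\tfrac12,\\[2pt]|z|&\text{otherwise.}\end{cases}$$

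**Lemma 4.3.** *The function $U$ satisfies condition 2 of Proposition 3.2. Moreover $U=|z|$ on $K$, and $U(A_*)=1/4$.*

**Proof.** The two expressions agree on the boundary of the square $|y-\frac12|+|z|\le\frac12$. Consider a line on which only $s$, or only $t$, varies. Along it the first expression is affine. So $U$ arises on this line from the convex function $|z|$ by replacing it by its chord on a compact interval, possibly empty. This operation preserves convexity.

On $K$ we have $|y-\frac12|\ge\frac12$, so $U=|z|$ there. The value at $A_*$ is immediate. ∎

### 4.3 The proof of Theorem 1.2

Since $M$ is a null Lagrangian, (1.3) and (4.3) give

$$W^{qc}(A_*)=\kappa M(A_*)+\inf_{u\in W_0^{1,\infty}}\int_\Omega\operatorname{dist}^2(A_*+Du,K)\,dx .$$

By Proposition 4.1 it suffices to show that this infimum is positive. Suppose that it is zero. Then there are $u_j\in W_0^{1,\infty}(\Omega,\mathbb R^m)$ and measurable maps $H_j:\Omega\to K$ with

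$$\omega_j=\|A_*+Du_j-H_j\|_2\to0 .$$

Denote the coordinates of $H_j$ by $r_j,y_j,z_j$. Then

$$y_j\in\{1,-\delta\},\qquad z_j=r_jy_j . \tag{4.4}$$

**An $L^2$ bound.** We have $\int_\Omega M(A_*+Du_j)=-\frac12$ and $\|H_j\|_2\le C(1+\|r_j\|_2)$. As $M$ is a quadratic form, (4.2) gives

$$\delta\|r_j\|_2^2-2\le\int_\Omega M(H_j)\,dx\le-\frac12+C\omega_j(1+\|r_j\|_2).$$

It follows that

$$\limsup_{j\to\infty}\|r_j\|_2^2\le\frac3{2\delta}. \tag{4.5}$$

In particular $Du_j$ is bounded in $L^2$. Its distance to $V$ tends to zero in $L^2$ because $H_j-A_*\in V$. Proposition 3.2 and (3.3) now show that

$$\liminf_{j\to\infty}\int_\Omega f(H_j)\,dx\ge f(A_*) \tag{4.6}$$

for every $f$ covered by that proposition.

**Upper estimate for $\|z_j\|_1$.** Apply (4.6) to the function $F$ of Lemma 4.2. Letting $\epsilon\to0$ and using (4.5), we obtain

$$\liminf_{j\to\infty}\int_\Omega y_j\,\varphi(r_j)\,dx\ge\frac12\varphi(0),\qquad\varphi\in C_c^\infty(\mathbb R).$$

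The function $-|r|$ is a limit of such $\varphi$ in the norm $\sup_r|\varphi(r)|/(1+r^2)$. By (4.5) and $|y_j|\le1$ the inequality persists for it. Thus

$$\limsup_{j\to\infty}\int_\Omega y_j|r_j|\,dx\le0 .$$

By (4.4) we have $|z_j|\le y_j|r_j|+2\delta|r_j|$. Using (4.5) once more,

$$\limsup_{j\to\infty}\|z_j\|_1\le2\delta\Big(\frac3{2\delta}\Big)^{1/2}=\sqrt{6\delta}<\frac14 . \tag{4.7}$$

**Lower estimate for $\|z_j\|_1$.** Apply (4.6) to $U$. Lemma 4.3 gives

$$\liminf_{j\to\infty}\|z_j\|_1\ge\frac14 .$$

This contradicts (4.7). Hence $W^{pc}(A_*)<W^{qc}(A_*)$ in the dimensions $3\times2$ and $2\times3$.

**Higher dimensions.** Let $m,n\ge2$ and $(m,n)\ne(2,2)$. Then $m\times n$ matrices have an upper left block of size $3\times2$ or $2\times3$. Fix one such block, write $A'$ for it, and write $A''$ for the remaining entries. The function

$$\widetilde W(A)=W(A')+|A''|^2$$

is a two-well energy. Let $\widetilde A_*$ be $A_*$ extended by zeros.

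Extending the measures in (1.2) by zeros gives $\widetilde W^{pc}(\widetilde A_*)\le W^{pc}(A_*)$. Next take any test map for $\widetilde W$ in (1.3). Discard the term $|A''|^2$, and apply (1.3) for $W$ on each slice on which the additional variables are fixed. Fubini's theorem gives $\widetilde W^{qc}(\widetilde A_*)\ge W^{qc}(A_*)$. The strict inequality therefore carries over to $\widetilde W$. ∎

## References

[1] P. Bogdan. On fourteen problems in the theory of composites. arXiv:2611.29402, 2026.

[2] P. Bogdan. Four rectangles that no laminate reproduces: negative answers to Milton's Problems 5, 2 and 1. arXiv:2612.32605, 2026.

[3] D. L. Burkholder. Differential subordination of harmonic functions and martingales. In *Harmonic Analysis and Partial Differential Equations*, Lecture Notes in Math. 1384, 1–23. Springer, 1989.

[4] I. V. Chenchiah and K. Bhattacharya. The relaxation of two-well energies with possibly unequal moduli. *Arch. Ration. Mech. Anal.* 187:409–479, 2008.

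[5] B. Dacorogna. *Direct Methods in the Calculus of Variations*. Second edition, Springer, 2008.

[6] Y. Grabovsky. Bounds and extremal microstructures for two-component composites: a unified treatment based on the translation method. *Proc. Roy. Soc. London Ser. A* 452:919–944, 1996.

[7] T. L. J. Harris, B. Kirchheim and C.-C. Lin. Two-by-two upper triangular matrices and Morrey's conjecture. *Calc. Var. Partial Differential Equations* 57, article 73, 2018.

[8] R. V. Kohn. The relaxation of a double-well energy. *Contin. Mech. Thermodyn.* 3:193–236, 1991.

[9] J. Lee, P. F. X. Müller and S. Müller. Compensated compactness, separately convex functions and interpolatory estimates between Riesz transforms and Haar projections. *Comm. Partial Differential Equations* 36:547–601, 2011.

[10] G. W. Milton. *The Theory of Composites*. Cambridge University Press, 2002.

[11] G. W. Milton. Some open problems in the theory of composites. *Philos. Trans. Roy. Soc. A* 379:20200115, 2021.

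[12] S. Müller. Rank-one convexity implies quasiconvexity on diagonal matrices. *Internat. Math. Res. Notices* 1999(20):1087–1095.

[13] A. C. Pipkin. Elastic materials with two preferred states. *Quart. J. Mech. Appl. Math.* 44:1–15, 1991.

[14] V. Šverák. Rank-one convexity does not imply quasiconvexity. *Proc. Roy. Soc. Edinburgh Sect. A* 120:185–189, 1992.

**AMS Subject classification:** 49J45, 74N15, 74Q20, 42C10
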